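\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vL}{\varLambda}
\newcommand{\vS}{\varSigma}
\newcommand{\Cc}{C_{\mathsf{c}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\exend}{\hfill $\Diamond$}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

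\begin{document}

\title[Weak model sets via inclusion-exclusion]
{On weak model sets of extremal density\\ via inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Weak model sets of maximal or minimal density are pure point
  diffractive, with explicit amplitudes, and they are generic for an
  ergodic measure with pure point dynamical spectrum. We give a short
  proof of this theorem of Baake, Huck and Strungaru in its full
  generality. Weyl's equidistribution theorem holds as an inequality
  for upper semicontinuous functions, and inclusion-exclusion shows
  that the cases of equality span an algebra. Extremal density is such
  a case of equality. All correlations of the point set are therefore
  integrals over a compact group, from which both spectra can be read
  off.
\end{abstract}

\maketitle

\section{Introduction}

A model set whose window has a boundary of measure zero has pure point
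diffraction and dynamical spectrum \cite{Hof,Martin}; see \cite{TAO}
for background. Many sets of arithmetic origin, such as the visible
points of a lattice \cite{BMP}, have windows that violate this
condition. Baake, Huck and Strungaru \cite{BHS} showed that one
numerical condition can take its place: the density should be as
large, or as small, as the window permits. The familiar formulas for
the autocorrelation, the diffraction and the Fourier--Bohr
coefficients then persist, and the set is generic for an ergodic
measure with pure point spectrum.

We know of three approaches to this theorem. The original one
approximates the point set by a net of weighted Dirac combs, imports
their spectral theory from \cite{LR,RS}, and carries each property to
the limit. Independently, for second countable groups, Keller and
Richard \cite{KR} analysed the invariant measures on the graph of the
torus parametrisation. Both papers use the equivalence theorem of
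\cite{BL} to pass between the two kinds of spectrum. The shortest
derivation is due to Lenz, Spindeler and Strungaru \cite{LSS}; see
also \cite{Str,KRS}. They observe that the Dirac comb is Besicovitch
almost periodic, which is quickly done. The conclusions then come from
their general theorems on the diffraction and the dynamics of such
measures.

Here, we show that none of these theories is needed. Along the orbit
of the direct space in the torus, the upper mean of an upper
semicontinuous function is at most its integral. If equality holds for
a sum of two such functions, it holds for both summands. Hence, by the
identity
\[
   F + F' \, = \, F F' + \bigl( 1 - (1-F)(1-F') \bigr),
\]
equality passes from two $[0,1]$-valued functions to their product
(Lemma~\ref{lem:algebra}). So, the density alone determines the
correlations of every order, for maximal and minimal density
alike. Parseval's identity on the torus then gives the diffraction
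(Theorem~\ref{thm:diff}), and an isometry into its $L^2$-space gives
the dynamics (Theorem~\ref{thm:dyn}). We use only textbook measure
theory and harmonic analysis. In particular, we need no result on
regular or weighted model sets, no ergodic theorem beyond Weyl's, and
no metrisability.

Several ingredients are borrowed. The torus parametrisation is taken
from \cite{BHP,Martin}, and its use for densities from Moody
\cite{Moody}. One-sided density bounds appear in \cite{HR}, and the
role of semicontinuity was recognised in \cite{KR}. Periodised test
functions are used in \cite{BjHP,KRS}, and expressing the
autocorrelation through smoothed Dirac combs goes back to Dworkin
\cite{Dw}. The one-sided approximation on which \cite{BHS,LSS} are
built survives in the last line of the proof of
Fact~\ref{fact:weyl}. What we add is Lemma~\ref{lem:algebra}, which we
have not seen used in this context, and the direct route that it
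opens.

\section{Preliminaries and notation}

Let $(G,H,\cL)$ be a \emph{cut and project scheme} (CPS). Thus, $G$
and $H$ are locally compact Abelian groups, with Haar measures $\vol$
and $\theta$, and $\cL = \{ (x,x^\star) \mid x\in L\}$ is a discrete,
co-compact subgroup of $G\times H$ that projects injectively to $G$
and densely to $H$. We assume $G$ to be $\sigma$-compact. For any
relatively compact $W\subseteq H$, the set
\[
   \oplam (W) \, = \, \{ x\in L \mid x^\star \in W \}
\]
is locally finite. It is even uniformly discrete, because its
differences lie in $\oplam (W-W)$.

Functions on the compact group $\TT = (G\times H)/\cL$, the
\emph{torus}, are written as $\cL$-periodic functions $F(s,h)$. Let
$m$ be the normalised Haar measure of $\TT$. If $\kappa$ is a bounded
Borel function on $G\times H$ with compact support, its
\emph{periodisation} $F = \sum_{\ell\in\cL} \kappa (\cdot + \ell)$ is a
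finite sum on each compact set. So, $F$ is bounded, and inherits
continuity or semicontinuity from $\kappa$. Weil's formula
\cite[Thm.~3.4.6]{ReSt} states that
\begin{equation}\label{eq:weil}
   m (F E) \, = \, \dens (\cL) \int_{G\times H} \kappa \, E
\end{equation}
for each bounded Borel function $E$ on $\TT$, where $\dens (\cL)$ is
the inverse covolume of $\cL$.

We write dual groups additively, with $\chi_u$ the character that
belongs to $u$, and set $\widehat{f}(u) = \int \overline{\chi_u} f$ and
$\widetilde{f}(t) = \overline{f(-t)}$. Since $G\times\{0\}$ has dense
image in $\TT$, a character of $\TT$ is determined by its restriction
to $G$. These restrictions form a subgroup $L^0$ of $\widehat{G}$, and
the characters of $\TT$ are the functions
\[
   e_u (s,h) \, = \, \chi_u (s) \, \chi_{u^\star} (h) ,
   \qquad u\in L^0 ,
\]
which also defines $u^\star\in\widehat{H}$. They form an orthonormal
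basis of $L^2(\TT,m)$, and their linear combinations, the
trigonometric polynomials, are dense in $C(\TT)$.

Fix a \emph{van Hove sequence} $\cA = (A_n)$. Its members are
non-empty, open, relatively compact subsets of $G$ with
$\vol (\partial^K\! A_n) = o (\vol (A_n))$ for every compact $K$, where
\[
   \partial^K\! A \, = \, \bigl(\, \overline{A+K}\setminus A \bigr)
   \cup \bigl( (A^{\mathsf{c}} - K) \cap \overline{A} \,\bigr).
\]
Note that $t\in\partial^K\! A$ whenever $t-x\in K=-K$ and precisely one
of $t$ and $x$ lies in $A$. In particular,
$\vol (A_n \triangle (A_n+s)) = o (\vol (A_n))$ for all $s\in G$. All
densities refer to $\cA$, and we put
\[
   M_n (\varphi) \, = \, \frac{1}{\vol (A_n)} \int_{A_n}
   \varphi (t) \dd t .
\]
A function $F$ on $\TT$ is also viewed as the function
$t\mapsto F(t,0)$ on $G$, which defines $M_n (F)$.

\begin{fact}[Weyl]\label{fact:weyl}
  One has\/ $M_n (\chi_u)\to 0$ for\/ $0\ne u\in\widehat{G}$, and\/
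  $M_n (F) \to m(F)$ for\/ $F\in C(\TT)$. If\/ $F$ is bounded and upper
  semicontinuous on\/ $\TT$, then\/ $\limsup_n M_n (F) \leqslant m(F)$.
\end{fact}

\begin{proof}
  Choose $s$ with $\chi_u (s)\ne 1$. The first claim follows from
\[
   \lvert 1 - \chi_u (s)\rvert \, \lvert M_n (\chi_u) \rvert
   \, \leqslant \, \vol \bigl(A_n \triangle (A_n+s)\bigr) / \vol (A_n) .
\]
  It gives the second claim for each $e_u$, and thus for all of
  $C(\TT)$. For the third, recall that $m(F)$ is the infimum of $m(E)$
  over the continuous functions $E\geqslant F$, because $m$ is a Radon
  measure \cite[Cor.~7.13]{Fol}.
\end{proof}

For a uniformly discrete $\vL\subseteq G$, write
$\delta_{\vL} = \sum_{x\in\vL}\delta_x$ and $\vL_n = \vL\cap A_n$. The
\emph{autocorrelation} $\gamma$ and the \emph{Fourier--Bohr
coefficient} at $u\in\widehat{G}$ are the limits, if they exist, of
\[
   \gamma_n \, = \, \frac{1}{\vol (A_n)} \sum_{x,y\in\vL_n} \delta_{x-y}
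   \qquad \text{and} \qquad
   a_n (u) \, = \, \frac{1}{\vol (A_n)} \sum_{x\in\vL_n}
   \overline{\chi_u (x)} ,
\]
the former in the vague topology. The \emph{diffraction measure} is
the Fourier transform of $\gamma$. This is the unique positive measure
$\widehat{\gamma}$ on $\widehat{G}$ with
$\gamma (f*\widetilde{f}\,) = \int \lvert\widehat{f}(-u)\rvert^2 \dd
\widehat{\gamma}(u)$ for all $f\in\Cc (G)$; see \cite[\S 4]{BF}.

\section{Visible lattice points as a first example}

The mechanism is easy to see in an example, which is not needed
later. Take $G=\ZZ^2$ and $H=\prod_p \ZZ^2/p\ZZ^2$ with $\theta(H)=1$,
where $p$ runs through the primes and $x^\star$ lists the residues of
$x$. Let $W$ consist of the elements without a zero coordinate. Then,
$\vL=\oplam (W)$ is the set of visible points, whose density along
centred discs is $6/\pi^2 = \theta (W)$. Here $\TT\simeq H$, and
Fact~\ref{fact:weyl} bounds the upper density of $\oplam (K)$ by
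$\theta (K)$ for each compact $K\subseteq H$.

For $z\in\ZZ^2$, apply this to $\vL\cap (\vL+z)$ and $\vL\cup (\vL+z)$,
whose windows are $W\cap (W+z^\star)$ and $W\cup (W+z^\star)$. The two
bounds add up to $2\,\theta (W)$. The sum of the frequencies of the two
sets in $A_n$ tends to $2 \dens (\vL)$, which is the same
number. Hence, both bounds are attained, and
\[
   \dens \bigl(\vL\cap (\vL+z)\bigr) \, = \,
   \theta \bigl( W\cap (W+z^\star)\bigr) \, =
   \prod_{p\mid z} \Bigl( 1-\frac{1}{p^2}\Bigr)
   \prod_{p\nmid z} \Bigl( 1-\frac{2}{p^2}\Bigr).
\]
These are the autocorrelation coefficients found in \cite{BMP}. The
general proof is the same argument, with functions in place of sets.

\section{Extremal density and diffraction}

Call a function $F$ on $\TT$ \emph{sharp} if it is bounded, real and
upper semicontinuous, with $M_n (F)\to m(F)$. Let $\cR$ be the complex
linear span of the sharp functions.

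\begin{lemma}\label{lem:algebra}
  The space\/ $\cR$ contains\/ $C(\TT)$ and is closed under complex
  conjugation and under products. Each\/ $F\in\cR$ satisfies\/
  $M_n (F) \to m(F)$.
\end{lemma}

\begin{proof}
  Given Fact~\ref{fact:weyl}, only products need an argument. Adding
  constants and scaling by positive numbers preserve sharpness, so
  $\cR$ is spanned by the sharp functions with values in $[0,1]$. Let
  $F$ and $F'$ be two of them. Products of bounded non-negative
  functions preserve both upper and lower semicontinuity, so $P=FF'$
  and $Q=1-(1-F)(1-F')$ are upper semicontinuous. As $P+Q=F+F'$ is
  sharp, Fact~\ref{fact:weyl} gives
\[
   \liminf_{n\to\infty} M_n (P) \, = \,
   m(P+Q) - \limsup_{n\to\infty} M_n (Q) \, \geqslant \, m(P)
   \, \geqslant \, \limsup_{n\to\infty} M_n (P) .
\]
  Thus, $P$ is sharp.
\end{proof}

\begin{definition}\label{def:extremal}
  Let $W\subseteq H$ be relatively compact. The set $\vL=\oplam (W)$
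  has \emph{maximal density} if
  $\underline{\dens} (\vL) \geqslant \dens (\cL)\, \theta (V)$ with
  $V=\overline{W}$, and \emph{minimal density} if
  $\overline{\dens} (\vL) \leqslant \dens (\cL)\, \theta (V)$ with
  $V=W^{\circ}$. In either case, we call $\vL$ a \emph{weak model set
  of extremal density}.
\end{definition}

This covers \cite[Defs.~1 and 2]{BHS}, where the density is required
to exist and to equal $\dens (\cL)\,\theta (V)>0$. From now on, fix
such a set $\vL$, together with the corresponding $V$. Let
$c_V = 1_V * \widetilde{1_V}$ be the covariogram of $V$, which is
continuous as a convolution of two $L^2$-functions, and define
\begin{equation}\label{eq:candidates}
   \gamma \, = \, \dens (\cL) \sum_{x\in L} c_V (x^\star)\, \delta_x ,
   \qquad
   a(u) \, = \, \begin{cases}
     \dens (\cL)\, \widehat{1_V} (-u^\star), & u\in L^0 , \\
     0 , & u\in\widehat{G}\setminus L^0 . \end{cases}
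\end{equation}
For $f\in\Cc (G)$, let $F_f$ be the periodisation of
$\kappa_f (s,h) = f(s)\, 1_V (-h)$, so
\[
   F_f (s,h) \, = \sum_{x\in L} f(s-x) \, 1_V (x^\star - h) .
\]
As a function on $G$, this is $f * \delta_{\curlywedge (V)}$.

\begin{fact}\label{fact:unfold}
  For\/ $f,g\in\Cc (G)$, $u\in L^0$ and\/ $z=(s,h)\in G\times H$, one
  has\/ $m (F_f \, \overline{e_u}) = a(u) \widehat{f}(u)$ and
\[
   m \bigl( F_f (\cdot + z) \, \overline{F_g} \,\bigr) \, = \,
   \dens (\cL) \sum_{x\in L} (f*\widetilde{g}\,)(s+x) \,
   c_V (h+x^\star) .
\]
  In particular, $m (F_f \overline{F_g}\,) = \gamma (f*\widetilde{g}\,)$.
\end{fact}

\begin{proof}
  By Eq.~\eqref{eq:weil}, the two integrals are $\dens (\cL)$ times
  $\int \kappa_f \, \overline{e_u}$ and
  $\sum_{\ell\in\cL} (\kappa_f * \widetilde{\kappa_g})(z+\ell)$,
  respectively. Each term splits into an integral over $G$ and one
  over $H$.
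\end{proof}

For two uniformly bounded sequences of integrable functions on $G$,
write $\varphi_n\approx\psi_n$ if
$\|\varphi_n-\psi_n\|_1 = o(\vol (A_n))$. Such relations can be added,
conjugated, and multiplied with each other or with a character. The
next lemma is the only place where extremality enters.

\begin{lemma}\label{lem:transfer}
  For each\/ $f\in\Cc (G)$, one has\/ $F_f\in\cR$ and
\[
   f*\delta_{\vL_n} \, \approx \, 1_{A_n} \, (f*\delta_{\vL})
   \, \approx \, 1_{A_n} F_f .
\]
\end{lemma}

\begin{proof}
  By linearity, we may assume $f\geqslant 0$. Put
  $\varphi = f*\delta_{\vL}$, which is bounded by uniform
  discreteness, and $K=\supp (f)\cup (-\supp (f))$. The first two
  functions lie between $0$ and $\varphi$. Their difference at $t$ is
  $\sum_{x\in\vL} f(t-x) \bigl( 1_{A_n}(x) - 1_{A_n}(t)\bigr)$, which
  vanishes for $t\notin\partial^K\! A_n$. This proves the first
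  relation. Integrating it, and using Eq.~\eqref{eq:weil}, we get
\begin{equation}\label{eq:mean}
   M_n (\varphi) \, = \, \frac{\card (\vL_n)}{\vol (A_n)} \, \|f\|_1
   + o(1) \qquad \text{and} \qquad
   m (F_f) \, = \, \dens (\cL)\, \theta (V) \, \|f\|_1 .
\end{equation}
  Let $\sigma=1$ for maximal density, where $V\supseteq W$ is closed,
  and $\sigma=-1$ for minimal density, where $V\subseteq W$ is
  open. In both cases, $\sigma F_f$ is upper semicontinuous on $\TT$,
  and $\sigma\varphi\leqslant\sigma F_f$ on $G$. By
  Definition~\ref{def:extremal} and Fact~\ref{fact:weyl},
\[
   m (\sigma F_f) \, \leqslant \, \liminf_{n\to\infty} M_n (\sigma\varphi)
   \, \leqslant \, \limsup_{n\to\infty} M_n (\sigma F_f)
   \, \leqslant \, m (\sigma F_f) .
\]
  So, both sides of $M_n (\sigma\varphi) \leqslant M_n (\sigma F_f)$
  tend to $m(\sigma F_f)$. Hence, $\sigma F_f$ is sharp, and
  $M_n (\lvert F_f-\varphi\rvert) = M_n (\sigma F_f - \sigma\varphi)\to 0$,
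  which is the second relation.
\end{proof}

We can now derive the diffraction results of
\cite[Thms.~7 and 9, Prop.~8]{BHS}.

\begin{theorem}\label{thm:diff}
  Let\/ $\vL$ be a weak model set of extremal density, with\/ $\gamma$
  and\/ $a$ as in Eq.~\eqref{eq:candidates}. Then, the following
  statements hold.
\begin{itemize}
\item[{$(1)$}] The autocorrelation of\/ $\vL$ exists and equals\/
  $\gamma$. It is strongly almost periodic, which means that\/
  $f*\gamma$ is Bohr almost periodic for all\/ $f\in\Cc (G)$.
\item[{$(2)$}] The diffraction of\/ $\vL$ is the translation bounded,
  positive, pure point measure\/
  $\widehat{\gamma} = \sum_{u\in L^0} \lvert a(u)\rvert^2\, \delta_u$.
\item[{$(3)$}] For each\/ $u\in\widehat{G}$, the Fourier--Bohr
  coefficient of\/ $\vL$ exists and equals\/ $a(u)$.
\end{itemize}
\end{theorem}

\begin{proof}
  (1) For $f,g\in\Cc (G)$, Lemmas~\ref{lem:transfer} and
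  \ref{lem:algebra} give
\[
   \gamma_n (f*\widetilde{g}\,) \, = \, \frac{1}{\vol (A_n)} \int_G
   (f*\delta_{\vL_n}) \, \overline{(g*\delta_{\vL_n})}
   \, = \, M_n (F_f \overline{F_g}\,) + o(1)
   \, \longrightarrow \, m (F_f \overline{F_g}\,) ,
\]
  and the limit is $\gamma (f*\widetilde{g}\,)$ by
  Fact~\ref{fact:unfold}. All $\gamma_n$ and $\gamma$ are supported in
  the locally finite set $D=\oplam (\overline{W}-\overline{W})$. Given
  $x\in D$, take $g\ne 0$ supported close to $0$ and $f=g(\cdot-x)$, so
  that $x$ is the only point of $D$ where $f*\widetilde{g}$ is
  non-zero. We obtain $\gamma_n (\{x\})\to\gamma (\{x\})$, and thus
  vague convergence. Finally, $f*\gamma$ is the restriction to $G$ of
  a continuous function on $\TT$, namely the periodisation of
  $\dens (\cL) f(s)\, c_V (-h)$. It is thus a uniform limit of
  trigonometric polynomials.

  (2) By Fact~\ref{fact:unfold} and Parseval's identity on $\TT$,
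\[
   \gamma (f*\widetilde{f}\,) \, = \, m \bigl(\lvert F_f\rvert^2\bigr)
   \, = \sum_{u\in L^0} \lvert a(u)\rvert^2 \,
   \lvert \widehat{f}(u)\rvert^2 .
\]
  Applied to $\chi_v f$, with a fixed non-zero $f\geqslant 0$, this
  bounds $\sum_u \lvert a(u)\rvert^2 \lvert\widehat{f}(u-v)\rvert^2$ by
  $m(F_f^2)$ for all $v\in\widehat{G}$. As $\widehat{f}$ is continuous
  with $\widehat{f}(0)>0$, the sum
  $\sum_u \lvert a(u)\rvert^2 \delta_u$ is a translation bounded
  measure. Since $\lvert a(-u)\rvert = \lvert a(u)\rvert$, the
  displayed identity says that it is $\widehat{\gamma}$.

  (3) Choose $f$ with $\widehat{f}(u)=1$. By Lemma~\ref{lem:transfer},
\[
   a_n (u) \, = \, \frac{1}{\vol (A_n)} \int_G \overline{\chi_u} \,
   (f*\delta_{\vL_n}) \, = \, M_n (\overline{\chi_u}\, F_f) + o(1) .
\]
  For $u\in L^0$, this tends to $m(\overline{e_u}\, F_f) = a(u)$ by
  Lemma~\ref{lem:algebra}. For $u\notin L^0$, each trigonometric
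  polynomial $E$ on $\TT$ satisfies $M_n (\overline{\chi_u}\, E)\to 0$
  by Fact~\ref{fact:weyl}. The Cauchy--Schwarz inequality and
  Lemma~\ref{lem:algebra} then give
\[
   \limsup_{n\to\infty} \, \lvert a_n (u)\rvert^2 \, \leqslant
   \lim_{n\to\infty} M_n \bigl(\lvert F_f-E\rvert^2\bigr) \, = \,
   m \bigl(\lvert F_f-E\rvert^2\bigr),
\]
  and the infimum of the right-hand side over $E$ is $0$.
\end{proof}

\begin{remark}
  The case $u=0$ shows that $\dens (\vL)$ exists and equals
  $\dens (\cL)\,\theta (V)$. For $\theta (V)>0$, the prefactor of
  $a(u)$ is thus $\dens (\vL)/\theta (V)$, as written in
  \cite{BHS}. Conversely, $\gamma_n\to\gamma$ forces extremal density,
  as one sees from the masses at the isolated point $0$ of $D$. This
  gives the equivalence in \cite[Prop.~5]{BHS}. \exend
\end{remark}

\section{Genericity, ergodicity and dynamical spectrum}

Let $T_t \nu = \delta_{-t}*\nu$ for measures $\nu$ on $G$. The
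\emph{hull} $\XX$ of $\vL$ is the vague closure of
$\{ T_t \delta_{\vL} \mid t\in G\}$. It consists of positive measures,
and it is compact because $\delta_{\vL}$ is translation bounded
\cite[Thm.~2]{BL}. The same two lemmas now give the main result of
\cite[Sec.~5]{BHS}.

\begin{theorem}\label{thm:dyn}
  Let\/ $\vL$ be a weak model set of extremal density. Then, $\vL$ is
  generic for a\/ $G$-invariant probability measure\/ $\mu$ on\/ $\XX$,
  so
\begin{equation}\label{eq:generic}
   \lim_{n\to\infty} \frac{1}{\vol (A_n)} \int_{A_n}
   \Phi (T_t \delta_{\vL}) \dd t \, = \, \mu (\Phi)
   \qquad \text{for all } \Phi\in C(\XX) .
\end{equation}
  The system\/ $(\XX,G,\mu)$ is ergodic and has pure point dynamical
  spectrum, contained in\/ $L^0$.
\end{theorem}

\begin{proof}
  Put $\phi_f (\nu) = (f*\nu)(0)$, so that
  $\phi_f (T_t\delta_{\vL}) = (f*\delta_{\vL})(t)$. Consider the
  functions $\Phi = q(\phi_{f_1},\dots,\phi_{f_r})$, with $q$ a complex
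  polynomial and real $f_i\in\Cc (G)$. They are dense in $C(\XX)$ by
  the Stone--Weierstrass theorem. For such a $\Phi$, the average in
  Eq.~\eqref{eq:generic} is
  $M_n \bigl( q(F_{f_1},\dots,F_{f_r})\bigr) + o(1)$ by
  Lemma~\ref{lem:transfer}, and this converges by
  Lemma~\ref{lem:algebra}. The limit therefore exists on all of
  $C(\XX)$. It defines a Radon probability measure $\mu$, which is
  invariant by the van Hove property and satisfies
\begin{equation}\label{eq:moments}
   \mu \bigl( q(\phi_{f_1},\dots,\phi_{f_r})\bigr) \, = \,
   m \bigl( q(F_{f_1},\dots,F_{f_r})\bigr).
\end{equation}

  In real variables, $\lvert q\rvert^2$ is again a polynomial. So, by
  Eq.~\eqref{eq:moments}, the assignment
\[
   J : \; q(\phi_{f_1},\dots,\phi_{f_r}) \, \longmapsto \,
   q(F_{f_1},\dots,F_{f_r})
\]
  preserves $L^2$-norms. It is thus well defined, and extends to a
  linear isometry from $L^2(\XX,\mu)$ onto a closed subspace $\cH$ of
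  $L^2(\TT,m)$. Let $U_t\Phi = \Phi\circ T_t$ and
  $R_t F = F(\cdot + (t,0))$. Since $U_t \phi_f = \phi_{f(\cdot+t)}$
  and $R_t F_f = F_{f(\cdot+t)}$, we have $J U_t = R_t J$.

  Consequently, the orthogonal projection onto $\cH$ commutes with all
  $R_t$. Now, $R_t e_u = \chi_u (t)\, e_u$, and distinct members of the
  basis $(e_u)$ have distinct eigenvalues $\chi_u$. So, the projection
  sends each $e_u$ to a multiple of itself, hence to $e_u$ or to
  $0$. This means that $\cH$ has an orthonormal basis
  $\{ e_u \mid u\in\vS \}$ with $\vS\subseteq L^0$. The functions
  $J^{-1} e_u$ with $u\in\vS$ then form an orthonormal basis of
  eigenfunctions in $L^2 (\XX,\mu)$, and all eigenvalues are
  simple. In particular, invariant functions are constant, so $\mu$ is
  ergodic.
\end{proof}

\begin{remark}
  The measure $\mu$ is the \emph{cluster frequency measure} of $\vL$,
  and Eq.~\eqref{eq:moments} contains the frequencies. Let
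  $\cP\subseteq L$ have $r\geqslant 1$ elements, and put
  $\vL_{\cP} = \bigcap_{y\in\cP} (\vL-y)$,
  $V_{\cP} = \bigcap_{y\in\cP} (V-y^\star)$ and
  $C=\overline{W}-\cP^\star$. Take a non-zero $f\geqslant 0$ such that
  $\supp (f)-\supp (f)$ meets $\oplam (C-C)$ only in $0$, and let
  $\Phi=\prod_{y\in\cP} U_y\phi_f$. When the products are expanded,
  only translates of $f$ with a common centre contribute. Hence,
  $\Phi (T_t\delta_{\vL}) = (f^r * \delta_{\vL_{\cP}})(t)$, while
  $J\Phi$ is the periodisation of $f(s)^r \, 1_{V_{\cP}}(-h)$. As in
  Eq.~\eqref{eq:mean}, which did not use extremality, we get
\[
   \dens (\vL_{\cP}) \, = \, \mu (\Phi) / \| f^r \|_1 \, = \,
   \dens (\cL)\, \theta (V_{\cP}) .
\]
  Clusters with prescribed vacancies follow by inclusion-exclusion.
  \exend
\end{remark}

\begin{remark}
  In \cite{BHS}, $\mu$ is constructed as the limit of the measures
  $\mu_\alpha$ for which the combs
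  $\sum_{x\in L} g_\alpha (x^\star)\,\delta_x$ are generic. Here, the
  $g_\alpha$ are continuous, $[0,1]$-valued, supported in one compact
  set, and tend to $1_V$ in $L^1(H)$. This convergence also follows
  from the above. Replacing $1_V$ by $g_\alpha$ makes $F_f$ continuous,
  so Fact~\ref{fact:weyl} gives Eq.~\eqref{eq:moments} for
  $\mu_\alpha$. The new functions are uniformly bounded, and their
  distance from $F_f$ in $L^1(\TT,m)$ is at most
  $\dens (\cL) \|f\|_1 \|g_\alpha-1_V\|_1$ by
  Eq.~\eqref{eq:weil}. Hence, $\mu_\alpha\to\mu$. \exend
\end{remark}

It remains to identify the spectrum $\vS$. For second countable
groups, the following description is contained in \cite{KR2,KRS}. Let
\[
   H_V \, = \, \{ h\in H \mid \theta (V\triangle (V+h)) = 0 \}
   \, = \, \{ h\in H \mid c_V (h) = c_V (0) \}
\]
be the group of periods of $V$ modulo null sets.

\begin{coro}
  If\/ $\theta (V)>0$, the dynamical spectrum\/ $\vS$ is the group
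  generated by the Bragg peak positions, and\/
  $\vS = \{ u\in L^0 \mid \chi_{u^\star} = 1 \text{ on } H_V \}$. In
  particular, $\vS = L^0$ when\/ $H_V=\{0\}$.
\end{coro}

\begin{proof}
  Denote the two groups by $S$ and $S'$, in this order. We show
  $S\subseteq\vS\subseteq S'\subseteq S$. If $a(u)\ne 0$, then $e_u$ is
  not orthogonal to $\cH$ by Fact~\ref{fact:unfold}, so $u\in\vS$. As
  the eigenvalues of an ergodic system form a group,
  $S\subseteq\vS$. For $h\in H_V$, translation by $(0,h)$ fixes each
  $F_f$ almost everywhere by Eq.~\eqref{eq:weil}. It thus fixes each
  element of $\cH$, whence $\vS\subseteq S'$.

  For the last inclusion, by duality between $\TT$ and the discrete
  group $L^0$, it suffices to show that any $z=(s,h)$ with $e_u (z)=1$
  for all $u\in S$ lies in $\cL + (\{0\}\times H_V)$. Translation by
  such a $z$ preserves the Fourier coefficients of $F_f$, so
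  Fact~\ref{fact:unfold} gives
\[
   \sum_{x\in L} (f*\widetilde{f}\,)(s+x)\, c_V (h+x^\star) \, =
   \sum_{x\in L} (f*\widetilde{f}\,)(x)\, c_V (x^\star) .
\]
  As $c_V$ has compact support, both sums run over locally finite sets
  that do not depend on $f$. For $f\ne 0$ with sufficiently small
  support, only $x=-s$ can contribute on the left, and only $x=0$ on
  the right. Since $c_V (0)=\theta (V)>0$, this forces $s\in L$ and
  $c_V (h-s^\star)=c_V (0)$. So, $z=(s,s^\star)+(0,h-s^\star)$ has the
  required form.
\end{proof}

\begin{remark}
  This gives the spectrum $L^0$ stated in \cite[Sec.~5]{BHS} for an
  irredundant CPS. Indeed, if $W=\overline{W^\circ}$, the group $H_V$
  is the ordinary period group of $W$, because open null sets are
  empty. For general windows, irredundancy has to be read modulo null
  sets, as adding one point to a window can destroy its periods
  without changing $\vL$. \exend
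\end{remark}

\end{document}
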